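# Global Finite-Energy Solutions of the Compressible Euler-Riesz Equations beyond the Manev Singularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the compressible Euler-Riesz equations in $\mathbb R^n$, $n\ge2$, in the very singular regime $\alpha\ge n-1$. There the force is an operator of order $\sigma=\alpha-n+1\ge0$ acting on the density. For every adiabatic exponent $\gamma\ge\frac53$ and every $\sigma$ below an explicit threshold $\sigma_*(\gamma)>0$, we construct global entropy solutions for large spherically symmetric data of finite energy. The threshold is $\frac16$ for $\gamma=2$ and $\frac12$ for $\gamma=3$. Repulsive interactions and mass-subcritical attractive interactions are both covered, and vacuum is allowed. The proof rests on a pointwise two-point inequality for the weak entropies. It gives the solution enough fractional regularity to control the force. As a consequence, the nonlinear stability of Riesz stars is unconditional in this regime for spherically symmetric perturbations.

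## 1. Introduction

This paper treats the Cauchy problem for the compressible Euler-Riesz equations (CEREs)

$$
\begin{cases}\partial_t\rho+\nabla\cdot\mathcal M=0,\\[1mm]
\partial_t\mathcal M+\nabla\cdot\Big(\dfrac{\mathcal M\otimes\mathcal M}{\rho}\Big)+\nabla p+\kappa\rho\nabla(\Phi*\rho)=0,\end{cases}
\qquad (\rho,\mathcal M)|_{t=0}=(\rho_0,\mathcal M_0),\tag{1.1}
$$

in $\mathbb R^n$, $n\ge 2$. Here $p=\frac{(\gamma-1)^2}{4\gamma}\rho^\gamma$ and $\Phi(x)=-|x|^{-\alpha}/\alpha$ with $0<\alpha<n$. The interaction is attractive for $\kappa=1$ and repulsive for $\kappa=-1$. With $\rho e(\rho)=p/(\gamma-1)$, the energy is

$$
\mathcal E=\int_{\mathbb R^n}\Big(\frac{|\mathcal M|^2}{2\rho}+\rho e(\rho)+\frac\kappa2\rho\,\Phi*\rho\Big)dx .
$$

The map $\rho\mapsto\nabla\Phi*\rho$ has order

$$\sigma=\alpha-n+1 .$$

It is smoothing for $\sigma<0$, which includes the Coulomb case $\sigma=-1$. It is a singular integral in the Manev case $\sigma=0$, and it loses derivatives for $\sigma>0$.

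Classical solutions exist locally in time for $n-2<\alpha<n$ and can break down [10]. Global solutions for large spherically symmetric data were constructed by Chen-He-Wang-Yuan [7] in the Coulomb case. Carrillo-Charles-Chen-Yuan [4] extended this to $\alpha<n-1$, and then to general pressure laws [5]. Both [4] and [5] formulate the equations for all $\alpha<n$, and [5] studies stability in that whole range, but their existence theorems require $\sigma<0$. Generalized solutions in the repulsive case are studied in [6].

The restriction comes from the compactness method. The theory of DiPerna [11], Lions-Perthame-Tadmor [18], Lions-Perthame-Souganidis [17] and Chen-Perepelitsa [8] requires the entropy productions to be compact in $H^{-1}_{\rm loc}$. The force contributes the product of a nonlinear function of the solution with $\nabla\Phi*\rho$. For $\sigma>0$, this product is not even defined for densities that are only in $L^p$. One needs about $\sigma/2$ derivatives of the solution, in the presence of shocks and vacuum, while the force that is to be controlled is acting.

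We prove such an estimate, and obtain global existence for $0\le\sigma<\sigma_*(\gamma)$ (Theorem 2.2). The main step is Proposition 3.3. It exhibits a superposition of the div-curl forms of the weak entropies that dominates a squared Sobolev distance between the kinetic densities of two arbitrary states. Applied to the states at $r$ and $r+h$, it bounds a fractional norm of the solution by a *sublinear* power of the same norm, and the estimate closes.

The idea of reading regularity off a div-curl identity is due to Golse [12] and Golse-Perthame [13]. For isentropic gas dynamics, [12] gives a logarithmic modulus of continuity away from the vacuum. For $\gamma=3$ without force, fractional regularity is known from averaging lemmas [18, 14]; see also [2]. We use the weak entropies of [18], and an artificial viscosity approximation in the spirit of [11, 9]. The weak form of the force corresponds to its divergence structure, studied in [1].

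The result does not exhaust the very singular regime. We do not treat $\sigma\ge\sigma_*(\gamma)$ or $\gamma<\frac53$, and we do not claim that $\sigma_*$ is optimal.

In §2 we state the results and construct approximate solutions. The two-point inequality is proved in §3 and the uniform estimates in §4. We pass to the limit in §5 and treat stability in §6. The appendices contain the Bessel integrals and the approximate initial data.

## 2. Mathematical Problem and Construction of Approximate Solutions

### 2.1. Finite-energy solutions and weak entropies

We assume that $\rho_0=\rho_0(r)\ge0$ and $\mathcal M_0=m_0(r)x/r$, where $r=|x|$, that $\mathcal M_0=0$ where $\rho_0=0$, and that

$$
\rho_0\in L^1\cap L^\gamma\cap L^{\frac{2n}{2n-\alpha}}(\mathbb R^n),\qquad \mathcal M_0/\sqrt{\rho_0}\in L^2(\mathbb R^n).\tag{2.1}
$$

Let $M$ and $\mathcal E_0$ be the initial mass and energy.

**Definition 2.1.** A pair $(\rho,\mathcal M)$ is a *global finite-energy solution* of (1.1) if the following hold.

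(a) $\rho\ge0$, and $\mathcal M=0$ a.e. on $\{\rho=0\}$. The three parts of $\mathcal E$ are bounded in time. For a.e. $t$, $\int\rho\,dx=M$ and $\mathcal E(t)\le\mathcal E_0$.

(b) For all $\varphi\in C_c^1([0,\infty)\times\mathbb R^n)$,
$$\iint(\rho\varphi_t+\mathcal M\cdot\nabla\varphi)\,dxdt+\int\rho_0\varphi(0)\,dx=0.$$

(c) For all $\boldsymbol\psi\in C_c^1([0,\infty)\times\mathbb R^n;\mathbb R^n)$,
$$
\iint\Big(\mathcal M\cdot\boldsymbol\psi_t+\frac{\mathcal M\otimes\mathcal M}\rho:\nabla\boldsymbol\psi+p\,\nabla\cdot\boldsymbol\psi\Big)dxdt+\int\mathcal M_0\cdot\boldsymbol\psi(0)\,dx
=\frac\kappa2\iiint\nabla\Phi(x-y)\cdot\big(\boldsymbol\psi(x)-\boldsymbol\psi(y)\big)\rho(x)\rho(y)\,dxdydt .
$$

The last integral converges absolutely by (a). For smooth $\rho$ it equals $\kappa\iint\rho\nabla(\Phi*\rho)\cdot\boldsymbol\psi$.

For a state $U=(\rho,m)$ with $m=\rho u$, set

$$\theta=\tfrac{\gamma-1}2,\qquad\lambda=\tfrac{1-\theta}{2\theta},\qquad R=\rho^\theta,\qquad \chi(U;v)=c_\lambda\big(R^2-(v-u)^2\big)_+^\lambda .$$

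The constant $c_\lambda$ makes $d\mathfrak p=c_\lambda(1-z^2)^\lambda dz$ a probability measure on $(-1,1)$. Thus $\lambda\in[0,1]$ for $\frac53\le\gamma\le3$, and $\lambda\in(-\frac12,0)$ for $\gamma>3$. The weak entropy pairs of [18], and the associated geometric sources, are

$$
\eta^\psi=\int\psi\chi\,dv=\rho\!\int\!\psi\,d\mathfrak p,\qquad q^\psi=\rho\!\int\!(u+\theta Rz)\psi\,d\mathfrak p,\qquad g^\psi=\theta\rho R\!\int\! z(\psi-u\psi')\,d\mathfrak p,
$$

with $\psi$ and $\psi'$ evaluated at $u+Rz$. The choices $\psi=1,v,v^2/2$ give mass, momentum and mechanical energy. We measure the distance between states by

$$d(U_1,U_2)=\|\chi(U_1;\cdot)-\chi(U_2;\cdot)\|_{L^1(\mathbb R)},\qquad\text{so that}\qquad|\eta^\psi(U_1)-\eta^\psi(U_2)|\le\|\psi\|_\infty\, d(U_1,U_2).$$

### 2.2. Main results

Define

$$
\sigma_*(\gamma)=\begin{cases}\dfrac{2\theta^2(1+\theta)(1+5\theta)}{(1+2\theta)(1+7\theta)(1+2\theta-\theta^2)}&\text{for }\frac53\le\gamma\le3,\\[3mm] \dfrac4{3\gamma-1}&\text{for }\gamma\ge3.\end{cases}\tag{2.2}
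$$

For $\gamma=\frac53,2,3,5$, the values are $\frac{16}{175},\frac16,\frac12,\frac27$.

**Theorem 2.2 (Global existence beyond the Manev singularity).** *Let $n\ge2$, $\gamma\ge\frac53$, and*
$$n-1\le\alpha<n-1+\sigma_*(\gamma).$$
*Let either $\kappa=-1$, or $\kappa=1$ and $\gamma>\frac{n+\alpha}n$. Then, for all spherically symmetric data satisfying (2.1), problem (1.1) has a global finite-energy solution $(\rho,\mathcal M)=(\rho,m\,x/r)(t,r)$. It has the following further properties.*

*(i) For all $T>0$, all intervals $J\Subset(0,\infty)$, all $0<s<\sigma_*/2$ and all $h\in(0,1)$,*
$$\int_0^T\!\!\int_J\rho^{\gamma+1}\,drdt\le C,\qquad\int_0^T\!\!\int_J d\big(U(t,r+h),U(t,r)\big)^2drdt\le Ch^{2s}.$$

*(ii) For every convex $\psi\in C^2(\mathbb R)$ with bounded derivative,*
$$\partial_t(r^{n-1}\eta^\psi)+\partial_r(r^{n-1}q^\psi)\le(n-1)r^{n-2}g^\psi-\kappa r^{n-1}\eta^{\psi'}\partial_r(\Phi*\rho)$$
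*in the sense of distributions on $\{t>0,\,r>0\}$. The last product is defined, thanks to (i), by the duality between $L^2_tH^{\sigma/2}_{\rm loc}$ and $L^2_tH^{-\sigma/2}_{\rm loc}$.*

There is no restriction on the mass or on the size of the data. For $n\ge3$ and $\alpha\ge n-1$, the mass-subcritical condition $\gamma>\frac{n+\alpha}n$ already implies $\gamma>\frac53$.

Let $\mathcal G(\varrho)=\int(\varrho e(\varrho)+\frac12\varrho\,\Phi*\varrho)dx$. Let $\mathcal G_M$ be its infimum over densities of mass $M>0$, and $\mathcal S_M$ the set of minimizers.

**Corollary 2.3 (Nonlinear stability).** *Let $\kappa=1$ in Theorem 2.2. For every $\epsilon>0$ there is $\epsilon'>0$ such that, for data of mass $M$ with $\mathcal E_0<\mathcal G_M+\epsilon'$, the solution satisfies*
$$\operatorname{dist}_{L^1}(\rho(t),\mathcal S_M)+\int\frac{|\mathcal M|^2}{\rho}(t)\,dx<\epsilon\qquad\text{for a.e. }t>0.$$

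### 2.3. Approximate PDEs

Let $\delta\in(0,\frac14)$ and $L=2/\delta$. Choose a smooth, positive, even, $2L$-periodic function $A(r)$ with $A=r^{n-1}$ on $[\delta,1/\delta]$ and $A\le\delta^{n-1}$ on $[0,\delta]$. Choose $\zeta\in C_c^\infty(\delta,1/\delta)$ with $0\le\zeta\le1$ and $\zeta=1$ on $[2\delta,1/(2\delta)]$. Put

$$\Phi_\delta(x)=-\frac1{\alpha\Gamma(\alpha/2)}\int_0^{\delta^{-2}}y^{\alpha/2-1}e^{-y|x|^2}dy .$$

Then $\Phi_\delta\to\Phi$ and $\nabla\Phi_\delta\to\nabla\Phi$ away from $0$, and

$$|x||\nabla\Phi_\delta|\le\alpha|\Phi_\delta|\le|x|^{-\alpha},\qquad|\widehat{\nabla\Phi_\delta}(\xi)|\le C\min\{|\xi|,1/\delta\}^\sigma.\tag{2.3}$$

Regard $\tilde\rho=\zeta\rho$ as a radial function on $\mathbb R^n$. Let $W=\zeta\,\Phi_\delta*\tilde\rho$, extended evenly and periodically in $r$, and let $F=-\kappa W_r$. For $\varepsilon\in(0,1)$ we solve

$$
\begin{cases}(A\rho)_t+(Am)_r=\varepsilon(A\rho_r)_r,\\ (Am)_t+(Am^2/\rho)_r+Ap_r=\varepsilon(Am_r)_r+A\rho F,\end{cases}\tag{2.4}
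$$

for $2L$-periodic functions, with $\rho$ even and $m$ odd. The smooth positive initial data are given in Appendix B. Unmarked integrals in $r$ are over $(0,L)$, and $\omega_n=|\mathbb S^{n-1}|$.

Since $\rho\,\partial_m\eta^\psi=\eta^{\psi'}$, smooth solutions satisfy

$$(A\eta^\psi)_t+(Aq^\psi)_r=A'g^\psi+A\eta^{\psi'}F+\varepsilon\big(A(\eta^\psi)_r\big)_r-A\,\mathfrak d^\psi,\tag{2.5}$$

where $\mathfrak d^\psi=\varepsilon\nabla^2\eta^\psi(U_r,U_r)$. One integration by parts in $z$ gives

$$\mathfrak d^\psi=\varepsilon\rho\int\psi''(u+Rz)\big[(u_r+zR_r)^2+(1-z^2)R_r^2\big]d\mathfrak p .$$

Hence $\mathfrak d^\psi\ge0$ for convex $\psi$, and $|\mathfrak d^\psi|\le\|\psi''\|_\infty\mathfrak d$ with $\mathfrak d=\varepsilon\rho(u_r^2+R_r^2)$.

**Lemma 2.4.** *System (2.4) has a global smooth solution with $\rho>0$.*

*Proof.* The system is semilinear and parabolic, with a smooth nonlocal term. A smooth solution therefore exists as long as $\rho$, $1/\rho$ and $m$ stay bounded [15].

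The mass $\int\rho A$ is conserved, so $\|W\|_{C^2}\le C_\delta$. Let $\mathcal E_\delta=\omega_n\int(\eta^{v^2/2}+\frac\kappa2\rho W)A\,dr$. Since $g^{v^2/2}=0$, we obtain

$$\frac{d\mathcal E_\delta}{dt}+\omega_n\int\mathfrak d\,A\,dr=\kappa\varepsilon\,\omega_n\int\rho\,(AW_r)_r\,dr\le C_\delta\varepsilon.\tag{2.6}$$

This bounds $\rho^{\gamma/2}$ in $L^\infty_tL^2_r$ and $\sqrt\varepsilon(\rho^{\gamma/2})_r$ in $L^2_{t,r}$. By the Gagliardo-Nirenberg inequality,

$$\varepsilon\int_0^T\|\rho\|_\infty^{2\gamma}dt\le C_{\delta,T}.\tag{2.7}$$

The functions $Z_\pm=R\pm u$ satisfy

$$\partial_tZ_\pm+(u\pm\theta R)\partial_rZ_\pm\le\varepsilon\partial_r^2Z_\pm+\varepsilon\Big(\frac{A'}A+\frac{2\rho_r}\rho\Big)\partial_rZ_\pm-\theta\frac{A'}ARu\pm F .$$

As $\|R\|_\infty\in L^1(0,T)$, the maximum principle and Grönwall's inequality bound $R+|u|$. Then $\rho$ solves a linear uniformly parabolic equation in divergence form with bounded coefficients. Harnack's inequality [3] and conservation of mass bound it from below. ∎

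## 3. A Two-Point Inequality for the Weak Entropies

Fix $0<\beta<\min\{\theta,1/\theta\}$, and set

$$\nu=\lambda+\tfrac12,\qquad\mu=\max\{\lambda,0\},\qquad\tau=2\lambda+1+\beta-2\mu\in(0,2).$$

For $\xi>0$, let $(\eta_\xi,q_\xi)$ be the pair generated by $\psi=e^{i\xi v}$. By Poisson's integral for $J_\nu$,

$$\eta_\xi=e^{i\xi u}f,\qquad q_\xi=e^{i\xi u}(uf-i\theta\partial_\xi f),\qquad f=2^\nu\Gamma(\nu+1)R^\nu\xi^{-\nu}J_\nu(R\xi).$$

In particular,

$$|f|\le C\rho(1+R\xi)^{-\lambda-1}\le CR^\mu\xi^{\mu-2\lambda-1},\qquad|\partial_\xi f|\le\rho R.\tag{3.1}$$

Take two states with $R_1\ge R_2>0$, and let $a=u_1-u_2$. With $C_\nu=(2^\nu\Gamma(\nu+1))^{-2}$, define

$$
\mathcal D=C_\nu\int_0^\infty\xi^{2\lambda-\beta}|\eta_\xi(U_1)-\eta_\xi(U_2)|^2d\xi=\int_0^\infty\xi^{-1-\beta}\big|R_1^\nu J_\nu(R_1\xi)e^{ia\xi}-R_2^\nu J_\nu(R_2\xi)\big|^2d\xi .
$$

This is a multiple of $\|\chi(U_1)-\chi(U_2)\|^2_{\dot H^{\lambda-\beta/2}}$. We regard it as an even $C^1$ function of $a$.

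**Lemma 3.1.** *We have $\mathcal D\le C\rho_1^{1+\theta\beta}$ and $d(U_1,U_2)^2\le C\rho_1^{1-\theta\beta}\mathcal D$.*

*Proof.* By scaling we may take $R_1=1$. The first bound then follows from (3.1).

Put $\Delta=\min\{1,|a|+1-R_2\}$. The $L^1$ modulus of continuity of $(1-v^2)_+^\lambda$ under translations and dilations gives $d\le C\Delta^{\min\{1,1+\lambda\}}$. Since $\beta<\min\{1,2\lambda+1\}$, we have $d^2\le C\Delta^{1+\beta}$.

One of the supports $[u_i-R_i,u_i+R_i]$ with $R_i\ge\frac12$ has an endpoint $v_0$ such that the other support misses $(v_0-\frac\Delta2,v_0+\frac\Delta2)$. Indeed, if $R_2\ge\frac12$, then either the two right endpoints or the two left endpoints differ by $|a|+1-R_2$, and we take the outer one. If $R_2<\frac12$, one of the endpoints of the first support works.

Fix a nonzero odd $\varphi\in C_c^\infty(-\frac12,\frac12)$ with $\varphi\ge0$ on $(0,\frac12)$, and let $\varphi_\Delta(v)=\varphi((v-v_0)/\Delta)$. Then

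$$c\Delta^{1+\lambda}\le\Big|\int\varphi_\Delta\big(\chi(U_1)-\chi(U_2)\big)dv\Big|\le C\|\varphi_\Delta\|_{\dot H^{\beta/2-\lambda}}\mathcal D^{1/2}=C\Delta^{\lambda+(1-\beta)/2}\mathcal D^{1/2}.$$

The norm is finite because $\int\varphi=0$ and $\beta/2-\lambda>-1$. Thus $\mathcal D\ge c\Delta^{1+\beta}$. ∎

**Lemma 3.2.** *If $\gamma\ge3$, then $a\mathcal D'(a)\ge0$. If $\frac53\le\gamma\le3$, then $a\mathcal D'(a)\le(1+\beta)\mathcal D(a)$.*

*Proof.* Let $a>0$, $R_\pm=R_1\pm R_2$, and $c_0=(R_1R_2)^\lambda$. We proceed in four steps.

**1.** Let $E(y)=2(R_1R_2)^\nu\int_0^\infty J_\nu(R_1\xi)J_\nu(R_2\xi)\sin(y\xi)\,d\xi$. By (A.1), $E=0$ on $(0,R_-)$, $E$ has at most a logarithmic singularity at $R_+$, and $E=O(y^{-2\lambda-2})$ at infinity. Moreover:

- If $\lambda\le0$, then $E\ge0$ on $(0,\infty)$.
- If $0\le\lambda\le1$, then $E(y)\to c_0$ as $y\downarrow R_-$, and $E$ is nonincreasing on $(R_-,R_+)$ and nondecreasing on $(R_+,\infty)$.

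Let $c_\beta>0$ be such that $c_\beta|y|^{\beta-1}$ has Fourier transform $|\xi|^{-\beta}$. Then $\mathcal D'=c_\beta|\cdot|^{\beta-1}*E$. Since $E$ is odd,

$$\mathcal D'(a)=c_\beta\int_0^\infty\big(|a-y|^{\beta-1}-(a+y)^{\beta-1}\big)E(y)\,dy .$$

This proves the first assertion. From now on $0\le\lambda\le1$.

**2.** Define $\omega(x)=2+\operatorname{sgn}(x-1)|x-1|^\beta-(x+1)^\beta$, which increases from $\omega(0)=0$ to $\omega(\infty)=2$. Integrating in $a$, we find

$$\mathcal D(a)=\mathcal D(0)+\frac{c_\beta}\beta\int_0^\infty E(y)\,y^\beta\omega(a/y)\,dy,\tag{3.2}$$

and therefore

$$(1+\beta)\mathcal D-a\mathcal D'=(1+\beta)\mathcal D(0)+\frac{c_\beta}\beta\int_0^\infty E(y)\,\partial_y\big[y^{1+\beta}\omega(a/y)\big]dy.\tag{3.3}$$

Let $a\to\infty$ in (3.2). By the Riemann-Lebesgue lemma, $\int_0^\infty Ey^\beta dy$ is a positive multiple of $\int_0^\infty\xi^{-1-\beta}J_\nu(R_1\xi)J_\nu(R_2\xi)d\xi$. This is positive by (A.2), since $\xi^{-2-\beta}$ is a positive superposition of Gaussians.

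Now write $y^{1+\beta}\omega(a/y)=y^{1+\beta}\omega(a/R_+)+j(y)$. The first summand contributes a nonnegative amount to (3.3). The function $j$ is Hölder continuous, nonnegative for $y<R_+$, and nonpositive for $y>R_+$. Hence $jE'\le0$ on both $(R_-,R_+)$ and $(R_+,\infty)$. Integrating by parts on these intervals, with no boundary terms at $R_+$ or $\infty$, we get

$$\int_0^\infty Ej'\,dy\ge-c_0\,j(R_-).$$

If $R_-=0$, then $j(0)=0$ and the proof is complete. So let $R_->0$.

**3.** We claim that

$$j(R_-)=R_-^{1+\beta}\big[\omega(a/R_-)-\omega(a/R_+)\big]\le R_-^{1+\beta}\omega(R_+/R_-).$$

For $a\le R_+$, this follows from the monotonicity of $\omega$. For $x>1$, the function $x\omega'(x)=2\beta\sum_{i\text{ odd}}\frac{(1-\beta)_i}{i!}x^{\beta-i}$ is decreasing. Hence $\omega(xy)-\omega(y)\le\omega(x)-\omega(1)$ for $x,y\ge1$. Taking $x=R_+/R_-$ and $y=a/R_+$ proves the claim for $a>R_+$.

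**4.** By (3.3), it remains to prove

$$(1+\beta)\mathcal D(0)\ge\frac{c_\beta}\beta\,c_0\,R_-^{1+\beta}\omega(R_+/R_-).\tag{3.4}$$

Since $\partial_r(r^\nu J_\nu(r\xi))=\xi r^\nu J_{\nu-1}(r\xi)$, we have

$$\mathcal D(0)=\int_0^\infty\xi^{1-\beta}\Big(\int_{R_2}^{R_1}r^\nu J_{\nu-1}(r\xi)\,dr\Big)^2d\xi .$$

Insert $\xi^{-\beta}=\Gamma(\beta/2)^{-1}\int_0^\infty y^{\beta/2-1}e^{-y\xi^2}dy$. As $|\nu-1|\le\frac12$, (A.3) applies and gives

$$\mathcal D(0)\ge c_\beta\iint_{[R_2,R_1]^2}(rr')^\lambda\big[|r-r'|^{\beta-1}-(r+r')^{\beta-1}\big]drdr' .$$

Pair the point $(r,r')$ with $(R_+-r,R_+-r')$. Both factors of the integrand are nonnegative, and both are largest at the point of the pair with the larger coordinate sum. Also, the mean of $(rr')^\lambda$ over the pair is at least $c_0$, because $r(R_+-r)\ge R_1R_2$. By Chebyshev's sum inequality, we may replace $(rr')^\lambda$ by $c_0$.

Finally, $\iint|r-r'|^{\beta-1}=2R_-^{1+\beta}/(\beta(1+\beta))$. By convexity,

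$$\iint(r+r')^{\beta-1}=\int_{-R_-}^{R_-}(R_--|y|)(R_++y)^{\beta-1}dy\le\frac{R_-}{2\beta}\big[(R_++R_-)^\beta-(R_+-R_-)^\beta\big].$$

Since $1+\beta\le2$, inequality (3.4) follows. ∎

The div-curl form of the pair $(\eta_\xi,q_\xi)$ is

$$b_\xi(U_1,U_2)=\operatorname{Im}\Big[\big(q_\xi(U_1)-q_\xi(U_2)\big)\overline{\big(\eta_\xi(U_1)-\eta_\xi(U_2)\big)}\Big].$$

**Proposition 3.3 (Two-point inequality).** *Let $\gamma\ge\frac53$. There are constants $c,C>0$ such that, for all states and all $w>0$,*

$$B_w:=2C_\nu\int_0^\infty\xi^{2\lambda+1-\beta}e^{-w^2\xi^2}b_\xi(U_1,U_2)\,d\xi\ \ge\ c\,\mathcal D-Cw^\tau\big(R_1^{2\mu}+R_2^{2\mu}\big).$$

*Proof.* Expanding the product gives

$$b_\xi=-\frac\theta2\partial_\xi|\eta_\xi(U_1)-\eta_\xi(U_2)|^2-(1-\theta)\,a\,f_1f_2\sin(a\xi).$$

Let $G_w$ be the Gaussian with Fourier transform $e^{-w^2\xi^2}$. Integrating by parts in $\xi$ and using $\theta(2\lambda+1)=1$, we obtain

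$$B_w=C_\nu\int_0^\infty(1-\theta\beta-2\theta w^2\xi^2)e^{-w^2\xi^2}\xi^{2\lambda-\beta}|\eta_\xi(U_1)-\eta_\xi(U_2)|^2d\xi-(1-\theta)\,a\,(G_w*\mathcal D')(a).$$

Put $\mathfrak e=w^\tau(R_1^{2\mu}+R_2^{2\mu})$. By (3.1) and $0<\tau<2$,

$$\int_0^\infty\min\{1,w^2\xi^2\}\,\xi^{2\lambda-\beta}(f_1^2+f_2^2)\,d\xi\le C\mathfrak e .$$

Consequently, the first term of $B_w$ equals $(1-\theta\beta)\mathcal D+O(\mathfrak e)$. For the same reason, $G_w*\mathcal D=\mathcal D+O(\mathfrak e)$ and

$$a\,G_w*\mathcal D'-G_w*(a\mathcal D')=-2w^2G_w''*\mathcal D=O(\mathfrak e).$$

Therefore

$$B_w=G_w*\big[(1-\theta\beta)\mathcal D-(1-\theta)a\mathcal D'\big]+O(\mathfrak e).$$

By Lemma 3.2, the bracket is at least $(\theta-\beta)\mathcal D$ if $\gamma\le3$, and at least $(1-\theta\beta)\mathcal D$ if $\gamma\ge3$. ∎

## 4. Uniform Estimates of the Approximate Solutions

Set

$$k=1-\frac{\theta\mu}\gamma,\qquad N=4+2\lambda-\mu>3,\qquad\vartheta=\frac{\gamma-1}{\gamma-\theta\beta}\in(0,1),\qquad s=\frac{k\vartheta\tau}{2N}<\frac k3.$$

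As $\beta\uparrow\min\{\theta,1/\theta\}$, the number $2s$ increases to $\sigma_*(\gamma)$. We fix any $\beta$ with $2s>\sigma$.

Fix $T>0$ and an interval $J^*\Subset(0,\infty)$. Take $\delta\le1/T$ so small that $\zeta=1$ near $J^*$. Constants $C$ may depend on $T$, $J^*$, $\beta$ and the data, but not on $\delta$.

### 4.1. Energy and BD-type estimates

**Lemma 4.1.** *One can choose $\varepsilon=\varepsilon(\delta)\le\delta^{2\gamma}$ so that, for $t\le T$, we have $\mathcal E_\delta(t)\le\mathcal E_\delta(0)+\delta$ and*

$$\int\rho\big(1+u^2+R^2+|W|\big)A\,dr+\int_0^T\!\!\int\Big(\mathfrak d+\frac{\varepsilon^2\rho_r^2}\rho+\varepsilon\rho^3\Big)A\,drdt\le C.\tag{4.1}$$

*The bound on the first integral does not depend on $T$. Moreover,*

$$\|\varepsilon\partial_r\eta_\xi\|_{L^{2\gamma/(\gamma+1)}((0,T)\times J^*)}\le C(1+\xi)\delta.\tag{4.2}$$

*Proof.* For small $\varepsilon$, (2.6) gives the energy inequality on $[0,1/\delta]$, including the dissipation. If $\kappa=-1$, all parts of the energy are nonnegative. If $\kappa=1$, the Hardy-Littlewood-Sobolev (HLS) inequality and interpolation give

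$$\int\rho|W|A\le C\Big(\int\rho^\gamma A\Big)^{\frac\alpha{n(\gamma-1)}},$$

and the exponent is less than one. This bounds the first integral in (4.1) and the integral of $\mathfrak dA$.

By (2.7) and conservation of mass, $\varepsilon\iint\rho^3A\le C_\delta\varepsilon^{1-1/\gamma}$. Next,

$$\frac d{dt}\int\rho\log\rho\,A=\int\Big(u\rho_r-\varepsilon\frac{\rho_r^2}\rho\Big)A .$$

Multiplying by $\varepsilon$ and using Young's inequality gives $\varepsilon^2\iint A\rho_r^2/\rho\le\iint\rho u^2A+C_\delta\varepsilon$. Choosing $\varepsilon$ small proves (4.1).

For (4.2), note that $|\partial_r\eta_\xi|\le|\rho_r|+\xi\rho(|u_r|+|R_r|)$. Where $\rho\le\varepsilon^{1/\gamma}$, we have $\varepsilon|\rho_r|\le\varepsilon^{1/(2\gamma)}\cdot\varepsilon|\rho_r|/\sqrt\rho$. Elsewhere, $\varepsilon|\rho_r|=\varepsilon\rho|R_r|/(\theta R)\le C\varepsilon^{1/(2\gamma)}\sqrt{\rho\,\mathfrak d}$. Also $\varepsilon\rho(|u_r|+|R_r|)\le C\sqrt{\varepsilon\rho\,\mathfrak d}$. Hölder's inequality and (4.1) now give (4.2). ∎

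### 4.2. Estimate on the nonlocal force

Let $\Delta_hG(t,r)=G(t,r+h)-G(t,r)$, and let $\|\cdot\|_2$ be the norm of $L^2((0,T)\times\mathbb R)$. Define

$$\|G\|_s=\|G\|_2+\sup_{h>0}\frac{\|\Delta_hG\|_2}{(h+\delta)^s},$$

and, for an interval $J$,

$$X(J)=1+\int_0^T\!\!\int_J\rho^2\,drdt+\sup_{h>0}\frac1{(h+\delta)^{2s}}\int_0^T\!\!\int_{J\cap(J-h)}d\big(U(t,r+h),U(t,r)\big)^2drdt .$$

For each $\delta$, this quantity is finite.

Let $J\subset J'\subset J^*$, where $J'$ is the $4\ell$-neighborhood of $J$ and $\ell\le1$. We write $X'=X(J')$, and denote by $C_\ell$ any constant bounded by $C\ell^{-C}$. Let $0\le\phi\le1$ be a smooth cutoff, equal to $1$ on $J$ and supported in the $\ell$-neighborhood of $J$, with $|\phi'|\le C/\ell$. For this or any similar cutoff supported in $J'$,

$$\|\phi\,\eta^\psi\|_s\le C_\ell\|\psi\|_\infty X'^{1/2}.\tag{4.3}$$

**Lemma 4.2.** *If $G$ is supported in the $\ell$-neighborhood of $J$, then*

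$$\Big|\iint GF\,drdt\Big|\le C_\ell\,X'^{1/2}\,\|G\|_2^{1-\frac\sigma{2s}}\|G\|_s^{\frac\sigma{2s}}.$$

*Proof.* Let $\mathbf G=G\,r^{-n}x$. The integral equals $-\kappa\omega_n^{-1}\iint\mathbf G\cdot\nabla\Phi_\delta*\tilde\rho\,dxdt$.

Let $\tilde\phi$ be a cutoff supported in $J'$ and equal to $1$ on the $2\ell$-neighborhood of $J$. On the support of $G$, the part $(1-\tilde\phi)\tilde\rho$ generates a field bounded by $C\ell^{-\alpha-1}$. Its contribution is at most $C_\ell\|G\|_2$.

For large $K\le1/\delta$, let $G_K$ be the mollification of $G$ in $r$ at scale $1/K$. Then $\|G-G_K\|_2\le CK^{-s}\|G\|_s$ and $\|\partial_rG_K\|_2\le CK^{1-s}\|G\|_s$. These functions are supported in a fixed annulus, so Plancherel's theorem in $\mathbb R^n$ gives

$$\int_0^T\!\!\int_{|\xi|>K}|\widehat{\mathbf G}|^2d\xi dt\le C\min\big\{\|G\|_2^2,\ K^{-2s}\|G\|_s^2\big\}\qquad(0<K\le1/\delta).\tag{4.4}$$

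Since $\sigma<2s$, integration in $K$ yields

$$\int_0^T\!\!\int\min\{|\xi|,1/\delta\}^\sigma|\widehat{\mathbf G}|^2\le C\|G\|_2^{2-\sigma/s}\|G\|_s^{\sigma/s}.$$

The same bound holds for $\tilde\phi\rho$. We conclude by (2.3), the Cauchy-Schwarz inequality and (4.3). ∎

### 4.3. Higher integrability of the density

**Lemma 4.3.** $\displaystyle\int_0^T\!\!\int_J\rho^{\gamma+1}drdt\le C_\ell X'$.

*Proof.* Multiplying (2.4) by $\phi/A$, we obtain

$$(\phi\rho)_t+(\phi m-\varepsilon\phi\rho_r)_r=S_1,\qquad(\phi m)_t+\big(\phi(\rho u^2+p)-\varepsilon\phi m_r\big)_r=S_2+\phi\rho F .$$

Here $\|S_i\|_{L^1}\le C_\ell$ by (4.1). Put $Z=\int_0^r\phi\rho\,dr'$. Then

$$\frac d{dt}\int\phi mZ=\int\phi^2\rho p-\varepsilon\int\phi^2\rho^2u_r+\int(S_2+\phi\rho F)Z+\int\phi m\int_0^rS_1 .$$

By (4.1), $\varepsilon\iint\phi^2\rho^2|u_r|\le C$. Also $Z$ is uniformly bounded and uniformly Hölder continuous in $r$, with exponent $1-1/\gamma>s$. So $\|\phi\rho Z\|_s\le C_\ell X'^{1/2}$, and Lemma 4.2 bounds the force term by $C_\ell X'$. The remaining terms are bounded by $C_\ell$. ∎

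### 4.4. Fractional regularity

**Proposition 4.4.** *For every interval $J\Subset(0,\infty)$, the quantities $X(J)$ and $\int_0^T\!\int_J\rho^{\gamma+1}$ are bounded uniformly for small $\delta$.*

*Proof.* There are four steps.

**1. The div-curl identity.** Put $Y=\phi\eta_\xi$, $P=\phi q_\xi$ and $V=\varepsilon\phi\,\partial_r\eta_\xi$. Multiplying (2.5) by $\phi/A$ and using Lemma 4.1, we get

$$Y_t+(P-V)_r=S+i\xi YF,\qquad\|S\|_{L^1}\le C_\ell(1+\xi^2).$$

For $h>0$, let

$$I(t)=\operatorname{Im}\iint_{0<r'-r<h}Y(r)\overline{Y(r')}\,drdr',\qquad\Theta(r)=\int_r^{r+h}Y-\int_{r-h}^rY .$$

Then $I'=\operatorname{Im}\int Y_t\overline\Theta\,dr$ and $\Theta_r=Y(r+h)-2Y(r)+Y(r-h)$. Hence

$$\operatorname{Im}\iint\Delta_hP\,\overline{\Delta_hY}=I(0)-I(T)+\operatorname{Im}\iint\Delta_hV\,\overline{\Delta_hY}+\operatorname{Im}\iint(S+i\xi YF)\overline\Theta.\tag{4.5}$$

**2. Estimates for fixed $\xi$.** Let $\mathfrak m=\xi^{\mu-2\lambda-1}$. By (3.1), $|Y|\le C\mathfrak m\phi R^\mu$. Since $\mu\le1$ and $\rho\in L^\infty_tL^\gamma_r$, it follows that

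$$\|Y\|_2+\|Y\|_{L^{2\gamma/(\gamma-1)}}\le C\mathfrak m,\qquad\Big|\int_r^{r+z}Y\Big|\le C\mathfrak m|z|^k.$$

Thus $|\Theta|\le C\mathfrak mh^k$ and $|\Theta(r+z)-\Theta(r)|\le C\mathfrak mh^{k-s}|z|^s$. Together with (4.3), this gives

$$\|Y\overline\Theta\|_s\le C_\ell\,\mathfrak m\big(h^kX'^{1/2}+\mathfrak mh^{k-s}\big).$$

We now bound the right side of (4.5):

- The terms with $I$ and $S$ are at most $C_\ell\mathfrak m(1+\xi^2)h^k$.
- The term with $V$ is at most $C\mathfrak m(1+\xi)\delta$, by (4.2).
- The force term is at most $C_\ell\,\xi\mathfrak m(h^kX'+\mathfrak mh^{k-s}X'^{1/2})$, by Lemma 4.2.

On the left side, write $\phi_h=\phi(\cdot+h)$. The integrand differs from $\phi\phi_h\,b_\xi(U(r+h),U(r))$ by $\Delta_h\phi\cdot\Delta_h\big(\phi\operatorname{Im}(q_\xi\overline{\eta_\xi})\big)$. Since $|\operatorname{Im}(q_\xi\overline{\eta_\xi})|=\theta|f\partial_\xi f|\le C\mathfrak m\rho R^{1+\mu}$, this difference integrates to at most $C_\ell\mathfrak mh^k$.

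With $H=h+\delta$, we have shown

$$\Big|\iint\phi\phi_h\,b_\xi\Big|\le C_\ell\big[\mathfrak m(1+\xi^2)X'H^k+\xi\mathfrak m^2X'^{1/2}H^{k-s}\big].$$

**3. Superposition in $\xi$.** Multiply by $\xi^{2\lambda+1-\beta}e^{-w^2\xi^2}$ with $w\le1$, and integrate in $\xi$. Proposition 3.3 gives

$$\iint\phi\phi_h\,\mathcal D\big(U(r+h),U(r)\big)\le C_\ell\,w^\tau\big[1+w^{-N}X'H^k+w^{-2}X'^{1/2}H^{k-s}\big].$$

If $X'H^k\le1$, choose $w=(X'H^k)^{1/N}$. Since $s<k/3$ and $N>3$, we have $X'^{1/2}H^{k-s}\le(X'H^k)^{2/3}\le w^2$. If $X'H^k>1$, the left side is at most $C$ by Lemma 3.1 and (4.1). In both cases,

$$\iint\phi\phi_h\,\mathcal D\le C_\ell\,(X'H^k)^{\tau/N}.\tag{4.6}$$

**4. Closing the estimate.** Let $\rho_1$ denote the larger of the two densities. Lemma 3.1 and the bound $d\le2\rho_1$ give

$$d^2\le C\,\mathcal D^\vartheta\rho_1^{(\gamma+1)(1-\vartheta)}.$$

By Hölder's inequality, (4.6) and Lemma 4.3,

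$$\int_0^T\!\!\int_{J\cap(J-h)}d^2\le C_\ell\,X'^{\,1-\vartheta+\vartheta\tau/N}H^{2s}.$$

Also $\int_0^T\!\int_J\rho^2\le C(\int_0^T\!\int_J\rho^{\gamma+1})^{1/\gamma}$. Since $\tau<N$, there is a fixed $\varkappa<1$ such that

$$X(J)\le C\ell^{-C}X(J')^{\varkappa}.$$

Apply this to nested intervals $J=J_0\subset J_1\subset\cdots\subset J^*$ with $\ell_j=c2^{-j}$. Since $X(J^*)<\infty$ for each $\delta$, iteration gives

$$X(J)\le\prod_{j\ge0}(C2^{Cj})^{\varkappa^j}\le C.$$

The bound on $\rho^{\gamma+1}$ follows from Lemma 4.3. ∎

### 4.5. Equi-integrability of the kinetic energy

**Lemma 4.5.** *For every interval $J\Subset(0,\infty)$,*

$$\lim_{\Lambda\to\infty}\limsup_{\delta\to0}\int_0^T\!\!\int_J\rho u^2\mathbf 1_{\{|u|\ge4\Lambda\}}\,drdt=0 .$$

*Proof.* Let $\Psi$ be smooth and odd, with $0\le\Psi'\le1$, $\Psi=0$ on $[-1,1]$, and $\Psi'=1$ for $|v|\ge2$. Take $\psi(v)=\Lambda\Psi(v/\Lambda)$ and $\Omega=\{|u|+R>\Lambda\}$.

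Since $\psi$ is odd and nondecreasing, $q^\psi\ge\rho u\int\psi(u+Rz)d\mathfrak p\ge0$. Since $|\psi(v)-v|\le2\Lambda$, we have $q^\psi\ge\frac12\rho u^2$ for $|u|\ge4\Lambda$. Furthermore,

$$q^\psi+\Lambda|\eta^\psi|\le C\rho(u^2+R^2),\quad|\mathfrak d^\psi|\le\frac{C\mathfrak d}\Lambda,\quad|g^\psi|\le C\rho R(|u|+R)\mathbf 1_\Omega,\quad|\eta^{\psi'}|\le\rho\mathbf 1_\Omega .$$

Given $K\ge1$, choose $\varphi\in C_c^\infty(0,\infty)$ with $\varphi'=1$ on $J$ and $\varphi'\ge-C/K$ everywhere. Testing (2.5) with $\varphi$ and using (4.1), we obtain

$$\int_0^T\!\!\int_Jq^\psi A\le\frac CK+\frac{C_K}\Lambda+\iint|\varphi A'g^\psi|+\Big|\iint\varphi A\eta^{\psi'}F\Big|,$$

where $C$ does not depend on $K$.

We have $\iint\rho\mathbf 1_\Omega A\le C/\Lambda^2$. Interpolating with the local $L^{\gamma+1}$ bound shows that $\rho\mathbf 1_\Omega\to0$ in $L^2\cap L^\gamma$ on the support of $\varphi$ as $\Lambda\to\infty$, uniformly in $\delta$. Hence the term with $g^\psi$ tends to zero.

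For $G=\varphi A\eta^{\psi'}$, we have $\|G\|_2\to0$, while $\|G\|_s\le C_K$ by Proposition 4.4. Since $\sigma<2s$, Lemma 4.2 shows that the force term also tends to zero. Finally, let $K\to\infty$. ∎

## 5. Global Solutions of the Compressible Euler-Riesz Equations

*Proof of Theorem 2.2.* We now denote the approximate solutions by $U^\delta$. The proof has five steps.

**1. Compactness.** For $\boldsymbol\psi=\varphi(t,r)x/r$ supported away from the origin, and for small $\delta$,

$$\omega_n\int\varphi\rho^\delta F^\delta A\,dr=-\frac\kappa2\iint\nabla\Phi_\delta(x-y)\cdot\big(\boldsymbol\psi(x)-\boldsymbol\psi(y)\big)\tilde\rho^\delta(x)\tilde\rho^\delta(y)\,dxdy.\tag{5.1}$$

By (2.3) and (4.1), this is bounded by $C\|\nabla\boldsymbol\psi\|_\infty$. So $\partial_tU^\delta$ is bounded in $L^\infty(0,T;C^2_c(J)')$.

Truncating $\psi=v$ at $\pm\Lambda$ gives

$$|m_1-m_2|\le\Lambda\,d(U_1,U_2)+\frac C\Lambda\sum_{i=1,2}\rho_i(u_i^2+R_i^2).$$

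By Proposition 4.4, $\|\Delta_hU^\delta\|_{L^1((0,T)\times J)}\le C(h+\delta)^{s/2}$. Mollifying in $r$ and applying the Arzelà-Ascoli theorem, we find a subsequence with $U^\delta\to U=(\rho,m)$ a.e. and in $L^1_{\rm loc}([0,\infty)\times(0,\infty))$. By Fatou's lemma, $m=0$ a.e. on $\{\rho=0\}$.

**2. The nonlinear terms.** By Proposition 4.4, $\rho^\delta\to\rho$ in $L^2_{\rm loc}\cap L^\gamma_{\rm loc}$. Let $Q(\rho,u)$ be continuous for $\rho>0$, with $|Q|\le C\rho(1+u^2+R^2)$, and set $Q=0$ at the vacuum. Then $Q(U^\delta)\to Q(U)$ in $L^1_{\rm loc}$. Indeed, the part where $|u^\delta|\ge4\Lambda$ is uniformly small by Lemma 4.5. The rest, cut off continuously in $u$, converges by Vitali's theorem.

**3. Mass and energy.** By (4.1), for $\delta<r_0<1$,

$$\int_0^{r_0}\rho^\delta A\,dr\le C r_0^{\,n(1-1/\gamma)}.$$

Testing the first equation of (2.4) with a cutoff of $\{r>K\}$ gives, for fixed $K$ and small $\delta$,

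$$\int_{2K}^L\rho^\delta(t)A\,dr\le\int_K^L\rho^\delta(0)A\,dr+\frac CK .$$

Hence, along a subsequence and for a.e. $t$, $\tilde\rho^\delta(t)\to\rho(t)$ in $L^1(\mathbb R^n)$, and $\int\rho(t)dx=M$.

If $\kappa=1$, then $\gamma>\frac{2n}{2n-\alpha}$. So the convergence holds in $L^{2n/(2n-\alpha)}$, and the potential energy converges by the HLS inequality. All other parts of the energy, including the potential energy when $\kappa=-1$, are nonnegative, and Fatou's lemma applies. With Lemma 4.1 and Appendix B, this proves Definition 2.1(a).

**4. The equations.** First take smooth test functions $\varphi(t,r)$ that are independent of $r$ near $0$, and smooth test fields $\varphi(t,r)x/r$ that vanish near $0$. The local terms converge by Steps 2 and 3, and the viscous terms are $O(\varepsilon)$.

In (5.1), the region where $|x-y|$ is small converges because $|x|^{-\alpha}\in L^1_{\rm loc}$ and $\rho^\delta\to\rho$ in $L^2_{\rm loc}$ away from the origin. The remaining region converges by Step 3.

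For general test functions, average over the orthogonal group. This reduces (b) to radial functions, and (c) to fields $\varphi(t,r)x/r$ with $\varphi(t,0)=0$. These are limits of the special ones above, with uniformly bounded first derivatives that converge away from the origin. By (a) and dominated convergence, (b) and (c) hold in general.

**5. Regularity and entropy inequalities.** The approximations do not depend on $\beta$. So Proposition 4.4 and Fatou's lemma give (i) for all $s<\sigma_*/2$.

For (ii), test (2.5) with a smooth compactly supported $\varphi\ge0$, and drop $\mathfrak d^\psi\ge0$. The terms $\eta^\psi$, $q^\psi$ and $g^\psi$ converge by Step 2. The functions $G^\delta=\varphi A\eta^{\psi'}(U^\delta)$ converge in $L^2$, and $\|G^\delta\|_s\le C$.

Split the force as in Lemma 4.2. The distant part converges by Step 3. In the near part, the frequencies $|\xi|\le K$ converge by $L^2$ convergence. By (4.4), the others contribute $O(K^{\sigma-2s})$ uniformly in $\delta$. The limit is the duality pairing in (ii). ∎

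## 6. Nonlinear Stability of Steady States

*Proof of Corollary 2.3.* We use the following consequence of the concentration-compactness theorem [16, Theorem II.1 and Corollary II.1]; see [4, §5]. For $0<\alpha<n$ and $\gamma>\frac{n+\alpha}n$, every minimizing sequence for $\mathcal G_M$ has, after translations, a subsequence converging in $L^1$ to an element of $\mathcal S_M$.

Since $\mathcal S_M$ is translation invariant, there is $\epsilon'\in(0,\epsilon/4)$ such that every density $\varrho$ of mass $M$ with $\mathcal G(\varrho)<\mathcal G_M+\epsilon'$ satisfies $\operatorname{dist}_{L^1}(\varrho,\mathcal S_M)<\epsilon/2$. By Definition 2.1(a), for a.e. $t$,

$$\big(\mathcal G(\rho(t))-\mathcal G_M\big)+\frac12\int\frac{|\mathcal M|^2}\rho(t)\,dx\le\mathcal E_0-\mathcal G_M<\epsilon'.$$

Both terms on the left are nonnegative, and the result follows. ∎

## Appendix A. Bessel Integrals

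Let $\nu>0$, $\lambda=\nu-\frac12$, $y>0$, and $x=(R_1^2+R_2^2-y^2)/(2R_1R_2)$. Macdonald's formula [19, §13.46], which is also the boundary value of the Laplace transform in [19, §13.22], reads

$$
2\sqrt{R_1R_2}\int_0^\infty J_\nu(R_1\xi)J_\nu(R_2\xi)\sin(y\xi)\,d\xi=\begin{cases}0&\text{for }x>1,\\ P_\lambda(x)&\text{for }|x|<1,\\ -\frac2\pi\sin(\pi\lambda)\,Q_\lambda(-x)&\text{for }x<-1.\end{cases}\tag{A.1}
$$

The Legendre function $Q_\lambda$ is positive and decreasing on $(1,\infty)$, and is $O(x^{-\lambda-1})$ at infinity. At the junction $x=-1$, the singularities in (A.1) are at most logarithmic.

In the series $P_\lambda(x)={}_2F_1(-\lambda,\lambda+1;1;\frac{1-x}2)$, all coefficients after the first are nonnegative if $-\frac12<\lambda\le0$, and nonpositive if $0\le\lambda\le1$. So $P_\lambda\ge1$ on $(-1,1]$ in the first case, and $P_\lambda$ is nondecreasing in the second. This monotonicity is where the condition $\gamma\ge\frac53$ enters Lemma 3.2.

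Weber's integral [19, §13.31] states that, for $\iota>-1$ and $y,r,r'>0$,

$$\int_0^\infty\xi e^{-y\xi^2}J_\iota(r\xi)J_\iota(r'\xi)\,d\xi=\frac1{2y}e^{-\frac{r^2+r'^2}{4y}}I_\iota\Big(\frac{rr'}{2y}\Big)>0.\tag{A.2}$$

For $|\iota|\le\frac12$ we have $I_\iota\ge I_{1/2}$. Indeed, $I_\iota$ decreases in $\iota\ge0$, and $I_{-\iota}-I_\iota=\frac2\pi\sin(\pi\iota)K_\iota$. Hence, for $|\iota|\le\frac12$,

$$\int_0^\infty\xi e^{-y\xi^2}J_\iota(r\xi)J_\iota(r'\xi)\,d\xi\ge\frac{e^{-(r-r')^2/4y}-e^{-(r+r')^2/4y}}{\sqrt{4\pi y\,rr'}}.\tag{A.3}$$

## Appendix B. Construction of the Approximate Initial Data

Choose $\varrho_j\ge0$ and $g_j$ in $C_c^\infty(0,\infty)$ such that, as radial functions on $\mathbb R^n$, $\varrho_j\to\rho_0$ in $L^1\cap L^\gamma\cap L^{2n/(2n-\alpha)}$ and $g_j\to m_0/\sqrt{\rho_0}$ in $L^2$. Choose $c_\delta\in(0,\delta)$ with $c_\delta\int A\,dr\le\delta$. On $(0,L)$, set

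$$\rho_0^\delta=\varrho_j+c_\delta,\qquad m_0^\delta=\sqrt{\rho_0^\delta}\;g_j,$$

and extend these evenly and oddly, respectively. Let $j=j(\delta)\to\infty$ so slowly that $\zeta=1$ on the supports of $\varrho_j$ and $g_j$.

Then $(\rho_0^\delta,m_0^\delta)A\,\mathbf 1_{(0,L)}\to(\rho_0,m_0)r^{n-1}$ in $L^1(0,\infty)$. By the HLS inequality and dominated convergence, $\mathcal E_\delta(0)\to\mathcal E_0$.
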